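\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}

\title{Sharp bounds on the average treatment effect\\ in the average-case sensitivity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average-case sensitivity model of Zhang and Zhao bounds the second moments of propensity score ratios. Sharp bounds are known for each average potential outcome, but sharpness for the average treatment effect was left open. We settle this question. When the moment bounds refer to one unmeasured confounder, we determine the identified interval and the confounders that attain it, for any outcome distribution with finite variance. The dual problem divides a convex penalty into two convex parts, one for each treatment arm, and it extends to arbitrary $f$-divergences. We characterize when the existing bound is sharp; for outcomes supported on the whole line it never is. We also find the best constant by which it can overstate the confounding bias. For bounded outcomes, discrete or continuous, we derive the efficient influence function and construct an efficient estimator of the sharp bound at a given value of the sensitivity parameter.
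\end{abstract}

\section{Introduction}

An observational study records covariates $X\in\R^d$, a binary treatment $Z$ and an outcome $Y=Y(Z)$, where $Y(0)$ and $Y(1)$ are the potential outcomes. Let $P$ be the law of $(X,Z,Y)$, let $e=e(X)=P(Z=1\mid X)$, and write $\E_z(\cdot)=\E\{\E(\cdot\mid X,Z=z)\}$. If $Z$ is independent of the potential outcomes given $X$, the average treatment effect $\tau=\E\{Y(1)-Y(0)\}$ equals $\tau_0=\E_1(Y)-\E_0(Y)$. The data cannot confirm this independence. A sensitivity analysis reports the values of $\tau$ that remain possible when it fails by a stated amount.

\citet{ZZ} measure the failure through the ratios
\[
h_1(X,y)=\frac{e(X)}{\Pr\{Z=1\mid X,Y(1)=y\}},\qquad
h_0(X,y)=\frac{1-e(X)}{\Pr\{Z=0\mid X,Y(0)=y\}} .
\]
Their average-case model consists of the constraints
\begin{equation}\label{eq:sep}
h_1\ge e,\qquad h_0\ge 1-e,\qquad \E(h_z\mid X,Z=z)=1,\qquad \E_z(h_z^2)\le\Sigma_z\quad(z=0,1).
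\end{equation}
They obtain sharp bounds on each mean $\E\{Y(z)\}=\E_z(h_zY)$. Subtraction then gives what we call the \emph{separate bound},
\[
\bar\tau(\Sigma_1,\Sigma_0)=\sup\{\E_1(h_1Y)-\E_0(h_0Y):\ h_1,h_0\text{ satisfy \eqref{eq:sep}}\}.
\]
Their data analysis adds the two second moments, and we write $\bar\tau(\Sigma)$ for the bound under the total budget $\E_1(h_1^2)+\E_0(h_0^2)\le\Sigma$. They point out that the bounds for the two arms may not be attainable together \citep[\S3.3]{ZZ}.

Whether they are depends on what the parameters bound. If \eqref{eq:sep} is the only assumption, then $h_1$ and $h_0$ are unrelated and a short argument shows that $\bar\tau$ is sharp (Proposition~\ref{prop:glue}). However, the model is motivated by an omitted variable $U$, and it is calibrated by omitting an observed covariate. Both ratios then come from one assignment mechanism. Call a law $Q$ of $(X,U,Z,Y(0),Y(1))$ \emph{compatible} if $(X,Z,Y(Z))$ has law $P$, the pair $(Y(0),Y(1))$ is independent of $Z$ given $(X,U)$, and $\pi=Q(Z=1\mid X,U)\in(0,1)$ almost surely. The variable $U$ is otherwise unrestricted. The two second moments are
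\[
\Sigma_1(Q)=\E_1\Big(\frac{e^2}{\pi^2}\Big)=\E\Big(\frac e\pi\Big),\qquad
\Sigma_0(Q)=\E_0\Big\{\frac{(1-e)^2}{(1-\pi)^2}\Big\}=\E\Big(\frac{1-e}{1-\pi}\Big).
\]
The \emph{sharp bound} $\tau^+(\Sigma_1,\Sigma_0)$ is the supremum of $\tau(Q)$ over compatible laws with $\Sigma_z(Q)\le\Sigma_z$ for $z=0,1$. Likewise, $\tau^+(\Sigma)$ is the supremum subject to $\Sigma_1(Q)+\Sigma_0(Q)\le\Sigma$. We have $h_1=\E(e/\pi\mid X,Y,Z=1)$, and similarly for $h_0$, so Jensen's inequality gives $\tau^+\le\bar\tau$. The difference can be large even in a balanced study.

\begin{example}\label{ex:binary}
Suppose that there are no covariates, that $Z$ and $Y$ are independent Bernoulli$(1/2)$ variables, and that $\Sigma_1=\Sigma_0=1+s$. Then $\bar\tau=\min(s^{1/2},1/2)$, whereas $\tau^+$ is the root $t\in(0,1/2)$ of
\[
t^2(1-t)/(1-2t)=s ;
\]
see Appendix~\ref{app:path}. At $s=1/4$ the separate bound has reached $1/2$, the bound that holds without any assumption on confounding. The sharp bound is about $0.344$.
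\end{example}

This article computes $\tau^+$ in general (Theorem~\ref{thm:dual}) and describes the least favourable confounders (Theorem~\ref{thm:path}). Theorem~\ref{thm:gap} gives a necessary and sufficient condition for $\tau^+=\bar\tau$ and the optimal constant in a reverse inequality. These results require only overlap and a finite variance. For bounded outcomes, Theorems~\ref{thm:eif} and~\ref{thm:clt} give efficient inference for $\tau^+(\Sigma)$. Lower bounds follow throughout by changing the sign of $Y$. All proofs are in the appendices.

We write $\mu_1$ and $\mu_0$ for the measures $P\{(X,Y)\in\cdot\,,Z=z\}$, $z=1,0$, and $\mu_{z,x}=P(Y\in\cdot\,,Z=z\mid X=x)$ for their conditional versions, which have masses $e(x)$ and $1-e(x)$. We put $\bar r=(1-e)/e$ and $y_+=\max(y,0)$. The norm $\|\cdot\|$ is that of $L^2(P)$.

\section{Related work}

In the worst-case model of \citet{Tan06}, \citet{DG} showed that one confounder attains the bounds for both arms, and \citet{DY} extended this to more general pointwise constraints. \citet{DGK} constructed efficient estimators of these bounds that remain conservative when some nuisance models are wrong. Our one-sided bias bound is of the same kind. In Rosenbaum's model, \citet{Yad} obtained sharpness for the treatment effect under a symmetry condition. \citet{Tan23} distinguished, in longitudinal studies, models that restrict one counterfactual outcome from models that restrict several counterfactual variables jointly.

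Among models that restrict confounding on average, the closest to this article are those of \citet{ZZ} and \citet{JRZ}. The latter authors bound an $f$-divergence of the law of $U$ in both directions, optimize one arm at a time, and note that the result need not be tight. \citet{IHK} give a convex programming framework for $f$-divergence models. \citet{HP} and \citet{Long} bound the bias by variances of weights and of regression functions. To our knowledge, the sharp interval for the treatment effect under a single confounder has not previously been obtained in the models of \citet{ZZ} or \citet{JRZ}.

The optimization problem below is an instance of unbalanced optimal transport, in the semi-coupling form of \citet{CPSV} or the homogeneous form of \citet{LMS}. Duality in terms of a pair of potentials is known in that theory, and we borrow this point of view. We prove the version that we need, which allows covariates and signed, unbounded costs. The reduction to a division of the penalty, the resulting differential equation and the stability estimate use the particular form of the causal problem.

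\section{Population solution with a single confounder}

\subsection{Lagrangian formulation}

\begin{assumption}\label{as:one}
We have $\E(Y^2)<\infty$, and $b\le e(X)\le1-b$ for some $b\in(0,1/2]$.
\end{assumption}

No density is assumed. For $\kappa_1,\kappa_0>0$, consider the penalized value
\begin{equation}\label{eq:V}
V(\kappa_1,\kappa_0)=\sup_Q\{\tau(Q)-\kappa_1\Sigma_1(Q)-\kappa_0\Sigma_0(Q)\},
\end{equation}
where $Q$ ranges over compatible laws with both second moments finite. In terms of the odds against treatment, $R=(1-\pi)/\pi$, the penalty is represented by the convex function
\begin{equation}\label{eq:c}
c_x(r)=(1+r)^2(A+B/r)\quad(r>0),\qquad A=\kappa_1e(x),\quad B=\kappa_0\{1-e(x)\}.
\end{equation}
A \emph{splitting} of $c_x$ is a pair of convex functions $k_1,k_0:(0,\infty)\to\R$ with $k_1+k_0=c_x$. Its \emph{potentials} are
\begin{equation}\label{eq:FG}
F(y)=\sup_{r>0}\{ry-k_1(r)\},\qquad G(y)=\sup_{r>0}\frac{-y-k_0(r)}{r}.
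\end{equation}

\begin{theorem}\label{thm:dual}
Let Assumption~\ref{as:one} hold, and let $\Sigma_1,\Sigma_0>1$ and $\Sigma>2$. Under either form of budget, the possible values of $\tau(Q)$ form a compact interval. Its upper end is
\begin{equation}\label{eq:lagr}
\tau^+(\Sigma_1,\Sigma_0)=\inf_{\kappa_1,\kappa_0>0}\{\kappa_1\Sigma_1+\kappa_0\Sigma_0+V(\kappa_1,\kappa_0)\},\qquad
\tau^+(\Sigma)=\inf_{\kappa>0}\{\kappa\Sigma+V(\kappa,\kappa)\}.
\end{equation}
The supremum in \eqref{eq:V} is attained, and
\begin{equation}\label{eq:dual}
V(\kappa_1,\kappa_0)=\E\{(2Z-1)Y\}+\E\{v(X)\},\qquad
v(x)=\min\Big(\int F\,d\mu_{1,x}+\int G\,d\mu_{0,x}\Big),
\end{equation}
where the minimum is over splittings of $c_x$ and is attained for almost every $x$.
\end{theorem}

Each of the two integrals in \eqref{eq:dual} involves one arm only. The arms are linked by the requirement that they share the penalty $c_x$, and any way of sharing it gives a valid bound. By rescaling $Y$ separately in the two arms, the theorem also gives sharp bounds on $t_1\E\{Y(1)\}+t_0\E\{Y(0)\}$ for all nonzero $t_1,t_0$.

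The dual formula holds for other measures of confounding too.

\begin{proposition}\label{prop:f}
Let $f:(0,\infty)\to\R$ be convex with $f(1)=0$, and let $d_1,d_0>0$. Suppose that $\E|Y|<\infty$ and $b\le e\le1-b$. Consider compatible laws with integrable potential outcomes, and replace $\Sigma_1(Q)$ and $\Sigma_0(Q)$ by $D_1(Q)=\E_1\{f(R/\bar r)\}$ and $D_0(Q)=\E_0\{f(\bar r/R)\}$. The supremum of $\tau(Q)$ subject to $D_z(Q)\le d_z$, $z=0,1$, is $\inf_{\kappa_1,\kappa_0>0}\{\kappa_1d_1+\kappa_0d_0+V(\kappa_1,\kappa_0)\}$. Whenever $V(\kappa_1,\kappa_0)$ is finite, it is given by \eqref{eq:dual} with
\[
c_x(r)=\kappa_1f(r/\bar r)/e+\kappa_0\,rf(\bar r/r)/(1-e).
\]
\end{proposition}

For constant $X$ and $d_1=d_0$, these constraints are the selection condition of \citet{JRZ}. They impose that condition separately at each $x$, so Proposition~\ref{prop:f} gives the sharp bounds on the conditional average treatment effect in their model.

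\subsection{The least favourable confounder}

We return to \eqref{eq:c} and drop the subscript $x$. Put
\[
a(r)=rc'(r)-c(r)=A(r^2-1)-2B(1+1/r).
\]
A \emph{path} for $c$ is a pair of continuous nondecreasing functions $u,w:(0,\infty)\to\R$ such that
\begin{equation}\label{eq:path}
du+\frac{dw}{r}=c''(r)\,dr=2\Big(A+\frac{B}{r^3}\Big)dr .
\end{equation}

\begin{theorem}\label{thm:path}
Under Assumption~\ref{as:one}, a compatible law with finite second moments attains \eqref{eq:V} if and only if, for almost every $x$, there is a path $(u,w)$ for $c_x$ such that
\[
Y(1)=u(R),\qquad Y(0)=w(R)\qquad\text{almost surely given }X=x .
\]
Each such path defines an optimal splitting, whose potentials satisfy
\begin{equation}\label{eq:onpath}
F\{u(r)\}=a(r)-w(r),\qquad G\{w(r)\}=u(r)-c'(r)\qquad(r>0).
\end{equation}
\end{theorem}

Thus the potential outcomes are comonotone under a least favourable law. Because $u+w$ is strictly increasing, the probability of treatment is a decreasing function of $Y(0)+Y(1)$ given $X$. For an outcome with finitely many values, $v(x)$ is therefore the value of a finite-dimensional concave program in the treated and control masses of the pairs $(y_1,y_0)$. For continuous outcomes, the solution is determined by one scalar root, as it is in the one-arm problem of \citet{ZZ}.

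\begin{proposition}\label{prop:root}
Fix $x$. Suppose that $\mu_{1,x}$ and $\mu_{0,x}$ have densities on $[0,1]$, the first bounded and the second bounded away from zero. Let $q$ be the inverse of $y\mapsto\mu_{0,x}([0,y])$, with $q(t)=1$ for $t>1-e(x)$. For each $\xi\in\R$, the equations
\begin{equation}\label{eq:volterra}
a\{R_\xi(y)\}=\xi+T_\xi(y)+\int_0^yR_\xi(s)\,ds,\qquad T_\xi(y)=q\Big(\int_0^yR_\xi\,d\mu_{1,x}\Big)
\end{equation}
have a unique continuous positive solution on $[0,1]$. The function $\xi\mapsto\int R_\xi\,d\mu_{1,x}-\{1-e(x)\}$ is strictly increasing and has a root. At this root, $R=R_\xi\{Y(1)\}$ and $Y(0)=T_\xi\{Y(1)\}$ define a least favourable law given $X=x$.
\end{proposition}

\subsection{Separate vs.\ sharp bounds}

We first dispose of the model in which the two ratios are unrelated.

\begin{proposition}\label{prop:glue}
Any $h_1,h_0$ satisfying \eqref{eq:sep} are the ratios of some law of $(X,Z,Y(0),Y(1))$ whose observed margin is $P$. Hence $\bar\tau$ is sharp if \eqref{eq:sep} is the only assumption.
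\end{proposition}

For $\lambda_1,\lambda_0>0$, the one-arm solutions of \citet{ZZ} are
\begin{equation}\label{eq:zz}
h_1^*=e+\lambda_1\{Y-\xi_1(X)\}_+,\qquad h_0^*=1-e+\lambda_0\{\xi_0(X)-Y\}_+,
\end{equation}
where $\xi_z(X)$ is determined by $\E(h_z^*\mid X,Z=z)=1$. Let $\delta_b$ be the root in $(0,1)$ of
\[
\delta^2\Big\{1+\frac{(1-b)^2}{b^2(1-\delta)}\Big\}=1 .
\]

\begin{theorem}\label{thm:gap}
Let Assumption~\ref{as:one} hold.

\emph{(i)} Let $\Sigma_z=\E_z(h_z^{*2})>1$ for $z=0,1$. Then $\tau^+(\Sigma_1,\Sigma_0)=\bar\tau(\Sigma_1,\Sigma_0)$ if and only if, for almost every $x$, the measure $\mu_{1,x}$ is concentrated on $\{y>\xi_1\}$ and the map
\[
y\mapsto\xi_0-\frac{e(1-e)}{\lambda_1\lambda_0(y-\xi_1)}
\]
carries $e^{-1}\lambda_1(y-\xi_1)\,\mu_{1,x}(dy)$ to $\mu_{0,x}$. When $\lambda_1=\lambda_0$, the same condition is equivalent to $\tau^+(\Sigma_1+\Sigma_0)=\bar\tau(\Sigma_1+\Sigma_0)$.

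\emph{(ii)} For every $\Sigma>2$,
\[
\delta_b\{\bar\tau(\Sigma)-\tau_0\}\le\tau^+(\Sigma)-\tau_0\le\bar\tau(\Sigma)-\tau_0 .
\]
For every $b$, the first inequality fails for some $P$ and $\Sigma$ if $\delta_b$ is replaced by a larger constant.
\end{theorem}

The condition in (i) forces the treated outcome to be bounded below and the control outcome to be bounded above, given $X$. If the conditional densities are positive on $\R$, the separate bound is therefore strictly too large along the entire sensitivity curve of \citet{ZZ}. The reason is visible in \eqref{eq:zz}. The ratio $h_1^*$ assigns $\pi=1$ to units with $Y(1)\le\xi_1$, and such units make $\Sigma_0(Q)$ infinite.

Part (ii) quantifies the possible loss. We have $\delta_{1/2}\approx0.555$ and $\delta_{0.1}\approx0.105$, so the separate bound can overstate the largest possible bias by a factor of about $1.8$ when $e\equiv1/2$, and about $9.6$ when $e$ may be as extreme as $0.1$ or $0.9$.

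\section{Estimation of the sharp bound}

\subsection{Setup and notation}

We observe $n$ independent copies of $O=(X,Z,Y)$ and use the total budget. Write $V(\kappa)=V(\kappa,\kappa)$, and fix a compact interval $K\subset(0,\infty)$ of values of $\kappa$.

\begin{assumption}\label{as:bdd}
The outcome takes values in $[0,1]$.
\end{assumption}

The only nuisance parameter is the conditional law $p_x$ of $(Z,Y)$ given $X=x$. For any such law, the path in Theorem~\ref{thm:path} can be chosen to pass through $(0,0)$ and $(1,1)$; see Appendix~\ref{app:eif}. Then \eqref{eq:onpath} defines bounded potentials $F_x,G_x$ on all of $[0,1]$. Let $s_1(x)$ and $s_0(x)$ be the conditional means of $1/\pi$ and $1/(1-\pi)$ under the least favourable law, and define
\begin{equation}\label{eq:phi}
\phi_\kappa(O)=(2Z-1)Y+ZF_X(Y)+(1-Z)G_X(Y)-\kappa\{Z-e(X)\}\{s_1(X)-s_0(X)\}.
\end{equation}

Let $\hat p_x$ be an estimate fitted on separate data. We require it to be a law on $\{0,1\}\times[0,1]$ with propensity score $\hat e\in[b,1-b]$. Let $\hat\phi_\kappa$ be a measurable version of \eqref{eq:phi} computed from $\hat p$. With $H^2(p,p')=\int(\sqrt{dp}-\sqrt{dp'})^2$ the squared Hellinger distance, put
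\[
\varepsilon^2=\int H^2(\hat p_x,p_x)\,dP_X(x),\qquad\varepsilon_e=\|\hat e-e\| .
\]

\subsection{One-step estimation}

\begin{theorem}\label{thm:eif}
Under Assumptions~\ref{as:one} and~\ref{as:bdd}, $\phi_\kappa-V(\kappa)$ is the efficient influence function of $V(\kappa)$ in the nonparametric model. There is a constant $C$, depending only on $b$ and $K$, such that for all $\kappa,\kappa'\in K$,
\[
-C\varepsilon_e\varepsilon\le\E(\hat\phi_\kappa\mid\hat p)-V(\kappa)\le C\varepsilon^2,\qquad
\|\hat\phi_{\kappa'}-\phi_\kappa\|\le C(\varepsilon+|\kappa'-\kappa|).
\]
\end{theorem}

No smoothness or margin condition is placed on the outcome distributions. The bias is also partly one-sided: if the propensity score is correct, an incorrect outcome model can only make the bound conservative.

Take a grid in $K$ that contains its endpoints, has at most $n$ points and has mesh $o(n^{-1/4})$. At each grid point, let $\hat V(\kappa)$ be the cross-fitted average of $\hat\phi_\kappa$, with a fixed number of folds of comparable size \citep{DML}. Interpolate linearly between grid points, and set
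\[
\hat\tau^+(\Sigma)=\min_{\kappa\in K}\{\kappa\Sigma+\hat V(\kappa)\}.
\]

\begin{theorem}\label{thm:clt}
Let Assumptions~\ref{as:one} and~\ref{as:bdd} hold, and suppose that $\varepsilon=o_P(n^{-1/4})$ in each fold. Then $n^{1/2}(\hat V-V)$ converges weakly in $C(K)$ to a centred Gaussian process $\mathbb G$ with the covariance function of $(\phi_\kappa)_{\kappa\in K}$. If $\Sigma>2$ and the set $K^*$ of points in $K$ that attain the second infimum in \eqref{eq:lagr} is nonempty, then
\[
n^{1/2}\{\hat\tau^+(\Sigma)-\tau^+(\Sigma)\}\to\min_{\kappa\in K^*}\mathbb G(\kappa)\quad\text{in distribution.}
\]
If $K^*$ is a single interior point $\kappa^*$, the limit is $N\{0,\Var(\phi_{\kappa^*})\}$ and the estimator is efficient. The set $K^*$ has at most one point if, with positive probability, the support of $Y$ given $X$ and $Z=1$ is a nondegenerate interval.
\end{theorem}

\citet{ZZ} require errors of order $o_P(n^{-1/4})$ in the supremum norm for the propensity score and the conditional density. For densities bounded away from zero on $[0,1]$, that requirement in both arms implies ours. If $K$ contains no minimizer, $\hat\tau^+(\Sigma)$ estimates a larger and hence still valid bound. Finally, $V\le\hat V+t$ on $K$ implies $\tau^+(\Sigma)\le\hat\tau^+(\Sigma)+t$ for every $\Sigma$. An upper confidence band for $V$ therefore gives one for the whole sensitivity curve.

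\section{Discussion}

Bounding each arm separately loses nothing in the worst-case model, where the penalty is the indicator of an interval and can be given in full to both arms. A strictly convex penalty has to be divided, and Theorems~\ref{thm:dual}--\ref{thm:gap} describe the consequences.

The results on estimation are less general than those on identification. They assume a bounded outcome and a total budget, and they do not cover the general divergences of Proposition~\ref{prop:f}. With unbounded outcomes the potential in one arm depends on the tail in the other, and we have not established the corresponding rate conditions. We have also not studied the estimator in finite samples.

\appendix

\section{Proof of Theorem~\ref{thm:dual} and Proposition~\ref{prop:f}}

\subsection{Reduction to plans}

A \emph{plan} for $(\mu_1,\mu_0)$ is a finite measure $\alpha$ on points $(x,r,y_1,y_0)$, $r>0$, such that the $(x,y_1)$-marginal of $\alpha$ is $\mu_1$ and the $(x,y_0)$-marginal of $r\alpha$ is $\mu_0$. A compatible law gives the plan $\alpha=Q\{(X,R,Y(1),Y(0))\in\cdot\,,Z=1\}$, because the corresponding measure for $Z=0$ is $r\alpha$. Conversely, given a plan, draw $(X,R,Y(1),Y(0))$ from the probability measure $(1+r)\alpha$, let $U=(R,Y(1),Y(0))$, and treat with probability $1/(1+R)$. This law is compatible and has plan $\alpha$. In terms of the plan,
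\[
\tau=\E\{(2Z-1)Y\}+\int(ry_1-y_0)\,d\alpha,\quad
\Sigma_1=\int e(1+r)^2d\alpha,\quad\Sigma_0=\int(1-e)\frac{(1+r)^2}{r}\,d\alpha .
\]
The objective in \eqref{eq:V} is therefore $\E\{(2Z-1)Y\}+J(\alpha)$, where
\[
J(\alpha)=\int\{ry_1-y_0-c_x(r)\}\,d\alpha .
\]
Call a plan \emph{admissible} if $ry_1$, $y_0$ and $c_x(r)$ are integrable. If we disintegrate $\alpha=P_X(dx)\,\alpha_x$, then $\alpha_x$ is a plan for $(\mu_{1,x},\mu_{0,x})$ for almost every $x$. The \emph{unconfounded plan} has $r=\bar r(x)$, with $y_1$ and $y_0$ independent given $x$.

\subsection{Duality}

\begin{lemma}\label{lem:dual}
Suppose that $\E|Y|<\infty$ and $b\le e\le1-b$. Let $c_x(r)$ be measurable in $x$, convex in $r$, and bounded uniformly in $x$ on compact subsets of $(0,\infty)$. If the supremum $J^*$ of $J$ over admissible plans is finite, then the minimum $v(x)$ in \eqref{eq:dual} is attained for almost every $x$, and $J^*=\E\{v(X)\}$.
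\end{lemma}

\begin{proof}
For every splitting, \eqref{eq:FG} gives $F(y_1)+rG(y_0)\ge ry_1-y_0-c_x(r)$. Hence every admissible conditional plan satisfies
\begin{equation}\label{eq:weak}
J(\alpha_x)\le\int F\,d\mu_{1,x}+\int G\,d\mu_{0,x}.
\end{equation}
The integrals are well defined because $F$ and $G$ have affine minorants.

\emph{Step 1: integrable multipliers.} For $\omega=(\omega_1,\omega_0)\in L^\infty(\mu_1)\times L^\infty(\mu_0)$, let $\Phi(\omega)$ be the supremum of $J$ over admissible plans for $(\omega_1\mu_1,\omega_0\mu_0)$, with $\sup\emptyset=-\infty$. Plans can be added and scaled, so $\Phi$ is concave and positively homogeneous. The unconfounded plans show that $\Phi$ is bounded below near $\mathbf 1=(1,1)$. Since $\Phi(\mathbf 1)=J^*$ is finite, $\Phi$ has a continuous supergradient $\Lambda$ at $\mathbf 1$. By homogeneity, $\Lambda(\mathbf 1)=J^*$ and $\Phi\le\Lambda$.

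We remove the singular part of $\Lambda$ by a standard device. By the decomposition of \citet{YH},
\[
\Lambda(\omega)=\int\omega_1F_0\,d\mu_1+\int\omega_0G_0\,d\mu_0+\Lambda^s(\omega),
\]
where $F_0\in L^1(\mu_1)$ and $G_0\in L^1(\mu_0)$. Here there are decreasing sets $N_{z,j}$ with $\mu_z(N_{z,j})\to0$ such that $\Lambda^s(\omega)=0$ whenever, for some $j$, $\omega_z$ vanishes on $N_{z,j}$ for both $z$. Let $N_j$ be the set of $(x,y_1,y_0)$ with $(x,y_1)\in N_{1,j}$ or $(x,y_0)\in N_{0,j}$.

The restriction of the unconfounded plan to $N_j$ is a plan with weights $\omega_z^j\in[0,1]$ that equal one on $N_{z,j}$ and tend to zero in $L^1(\mu_z)$. Its value tends to zero and is at most $\Lambda(\omega^j)=\Lambda^s(\mathbf 1)+o(1)$. Thus $\Lambda^s(\mathbf 1)\ge0$, and
\begin{equation}\label{eq:int}
\int F_0\,d\mu_1+\int G_0\,d\mu_0\le J^* .
\end{equation}
Next, fix $r>0$, and restrict $P_X(dx)\mu_{1,x}(dy_1)\mu_{0,x}(dy_0)$ to an arbitrary measurable set disjoint from $N_j$. Placed at the value $r$, this measure is an admissible plan with bounded weights that vanish on $N_{z,j}$. Apply $\Phi\le\Lambda$ and let $j\to\infty$ to obtain
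\begin{equation}\label{eq:feas}
ry_1-y_0-c_x(r)\le F_0(x,y_1)+rG_0(x,y_0)
\end{equation}
for almost every $x$ and $\mu_{1,x}\otimes\mu_{0,x}$-almost every $(y_1,y_0)$. By taking rational $r$ and using continuity, we may choose the null sets independently of $r$.

\emph{Step 2: construction of a splitting.} Fix such an $x$, and define
\[
\ell_1(r)=\esssup_{y_1}\{ry_1-F_0(x,y_1)\},\qquad\ell_0(r)=\esssup_{y_0}\{-y_0-rG_0(x,y_0)\}.
\]
These functions are convex and exceed $-\infty$. By \eqref{eq:feas}, $\ell_1+\ell_0\le c_x$, so both are finite and continuous. Let $k_1$ be the greatest convex minorant of $c_x-\ell_0$, and let $k_0=c_x-k_1$. Then $k_1\ge\ell_1$ and $k_0\ge\ell_0$.

At a point where $k_0>\ell_0$, the minorant $k_1$ is locally affine, so $k_0$ is locally convex. At a point where $k_0=\ell_0$, a supporting line of $\ell_0$ also supports $k_0$. A continuous function on an interval with a local supporting line at every point is convex. Thus $(k_1,k_0)$ is a splitting. The inequalities $k_z\ge\ell_z$, used at rational $r$, show that its potentials satisfy $F\le F_0(x,\cdot)$ and $G\le G_0(x,\cdot)$ almost everywhere.

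\emph{Step 3: conclusion.} Let $D(x)=\int F_0\,d\mu_{1,x}+\int G_0\,d\mu_{0,x}$, and let $\alpha^j$ be a maximizing sequence. By \eqref{eq:weak} and Step 2,
\[
\sup_jJ(\alpha^j_x)\le v(x)\le\int F\,d\mu_{1,x}+\int G\,d\mu_{0,x}\le D(x).
\]
The left side has expectation at least $J^*$. By \eqref{eq:int}, the right side has expectation at most $J^*$. All four quantities therefore agree almost everywhere.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Replacing $X$ by $(X,e(X))$, we may assume that $e$ is continuous. Let $M(\alpha)=\int(r^2+1/r)\,d\alpha$. Then $\Sigma_1+\Sigma_0\ge bM$, and $\Sigma_1+\Sigma_0$ is finite exactly when $M$ is. For $t\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ui}
\int_{|y_1|>t}r|y_1|\,d\alpha\le\Big(M\int_{|y|>t}y^2d\mu_1\Big)^{1/2},\qquad
\int_{|y_0|>t}|y_0|\,d\alpha\le\Big(M\int_{|y|>t}y^2d\mu_0\Big)^{1/2}.
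\end{equation}
Thus a plan is admissible exactly when $M<\infty$. Moreover, $J\le CM^{1/2}-b\min(\kappa_1,\kappa_0)M$ for a constant $C$, so $J^*$ is finite and $M$ is bounded along maximizing sequences.

Consider the plans with $M\le m$. They form a tight family: the $(x,y_1)$-marginal is fixed, $M$ confines $r$ in $(0,\infty)$, and \eqref{eq:ui} confines $y_0$. The variable $r$ is uniformly integrable over this family, so weak limits are again plans. Truncating $y_1$ and $y_0$ and using \eqref{eq:ui} shows that $\tau$ is weakly continuous on the family. The functionals $M$, $\Sigma_1$ and $\Sigma_0$ are lower semicontinuous. Hence \eqref{eq:V} is attained, and the plans within either budget form a compact convex set. Its image under the continuous affine map $\tau$ is a compact interval. Lemma~\ref{lem:dual} gives \eqref{eq:dual}.

The unconfounded plan has $\Sigma_1=\Sigma_0=1$, so it satisfies the constraints strictly. By Lagrange duality under this Slater condition \citep[\S8.6]{Lue}, the formulas \eqref{eq:lagr} hold with minima over nonnegative multipliers. Since $V$ is nonincreasing in each multiplier, the infima over positive multipliers have the same values.
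\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:f}]
We have $\kappa_1D_1+\kappa_0D_0=\int c_x(r)\,d\alpha$, and $c_x$ satisfies the conditions of Lemma~\ref{lem:dual}. Both $D_z$ are nonnegative by Jensen's inequality and vanish at the unconfounded plan. The last paragraph of the preceding proof therefore applies when the constrained supremum is finite. When it is infinite, so is every $V(\kappa_1,\kappa_0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:path} and Proposition~\ref{prop:root}}\label{app:path}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Splittings and paths are in one-to-one correspondence. Given a splitting, $k_1$ and $k_0$ are continuously differentiable, because they are convex and have a smooth sum. Put
\[
u=k_1',\qquad w(r)=rk_0'(r)-k_0(r).
\]
Then $dw=r\,dk_0'$, so $(u,w)$ is a path. Given a path, put $k_0(r)=r\{c'(r)-u(r)\}-w(r)$ and $k_1=c-k_0$. Equation \eqref{eq:path} gives $k_0'=c'-u$ and $dk_0'=dw/r\ge0$. Hence $k_1'=u$, and $(k_1,k_0)$ is a splitting.

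The first supremum in \eqref{eq:FG} is attained at $r$ exactly when $y=u(r)$. The second is attained at $r$ exactly when the tangent to $k_0$ at $r$ has intercept $-y$, that is, when $y=w(r)$; its value is then $-k_0'(r)$. Substitution gives \eqref{eq:onpath}. It also follows that \eqref{eq:weak} is an equality if and only if $y_1=u(r)$ and $y_0=w(r)$ hold $\alpha_x$-almost everywhere.

By Lemma~\ref{lem:dual}, $\alpha$ is optimal if and only if $J(\alpha_x)=v(x)$ for almost every $x$. This holds if and only if \eqref{eq:weak} is an equality for some splitting, and any such splitting is optimal. The conditional law of $(R,Y(1),Y(0))$ is $(1+r)\alpha_x$, which has the same null sets as $\alpha_x$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
The function $a$ is an increasing bijection from $(0,\infty)$ to $\R$, and $a'(r)=2Ar+2B/r^2$ is bounded away from zero. Thus $a^{-1}$ and $q$ are nondecreasing and Lipschitz, and \eqref{eq:volterra} is a Volterra equation with Lipschitz nonlinearities. Picard iteration gives a unique solution, which is continuous in $\xi$ by Gronwall's inequality. The iteration is monotone in both $\xi$ and $R$, so $R_\xi$ is nondecreasing in $\xi$. The equation itself then shows that it is strictly increasing.

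As $\xi\to\infty$, we have $R_\xi\ge a^{-1}(\xi)\to\infty$. As $\xi\to-\infty$, we have $R_\xi\le a^{-1}(\xi+1+\int_0^1R_0)\to0$. Hence the root exists. At the root, $T_\xi$ carries $R_\xi\,\mu_{1,x}$ to $\mu_{0,x}$, so the image of $\mu_{1,x}$ under $y\mapsto(R_\xi(y),y,T_\xi(y))$ is a plan.

The function $R_\xi$ is strictly increasing and Lipschitz. Differentiating \eqref{eq:volterra} gives $c''(R_\xi)\,dR_\xi=dy+dT_\xi/R_\xi$, which is \eqref{eq:path} on the range of $R_\xi$. Extend the path outside this range by holding $w$ constant, and apply Theorem~\ref{thm:path}.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:binary}]
Taking $h_1=1\pm t$ and $h_0=1\mp t$ on the two outcomes gives an effect of $t$ and second moments $1+t^2$, subject to $t\le1/2$. This gives $\bar\tau$.

For the sharp bound, let $\gamma=1-2t$. Put masses $1/4$, $(1-\gamma)/4$ and $\gamma/4$ at $(r,y_1,y_0)=(\gamma,0,0)$, $(1,1,0)$ and $(1/\gamma,1,1)$. This is a plan with $\tau=t$ and
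\[
\Sigma_1=\Sigma_0=1+\frac{(1-\gamma)^2(1+\gamma)}{8\gamma}=1+\frac{t^2(1-t)}{1-2t}.
\]
Take $A=B=(1-2\gamma+\gamma^{-2})^{-1}$. Then $\int_\gamma^1c''(r)\,dr=\int_1^{1/\gamma}rc''(r)\,dr=1$. The plan therefore lies on a path along which first $u$ and then $w$ rises from zero to one. By Theorem~\ref{thm:path} it maximizes the penalized objective, so it maximizes $\tau$ at its own budgets.
\end{proof}

\section{Proof of Proposition~\ref{prop:glue} and Theorem~\ref{thm:gap}}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Let $P_{z,x}$ be the law of $Y$ given $X=x$ and $Z=z$. Given $(X,Z)=(x,1)$, draw independently $Y(1)$ from $P_{1,x}$ and $Y(0)$ from $e^{-1}(h_0-1+e)P_{0,x}$. Given $(X,Z)=(x,0)$, draw independently $Y(0)$ from $P_{0,x}$ and $Y(1)$ from $(1-e)^{-1}(h_1-e)P_{1,x}$. These are probability measures by \eqref{eq:sep}, and Bayes' rule shows that the ratios are $h_1$ and $h_0$.
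\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(i)]
Let $g_1\ge e$ be square integrable with $\E(g_1\mid X,Z=1)=1$; it may depend on $U$. Considering the cases $Y\ge\xi_1$ and $Y<\xi_1$ shows that
\[
(g_1-h_1^*)\{\lambda_1(Y-\xi_1)+e-h_1^*\}\le0 .
\]
Taking expectations, first conditionally on $X$, gives $\lambda_1\E_1\{(g_1-h_1^*)Y\}\le\E_1\{(g_1-h_1^*)h_1^*\}$. The same argument applies to a ratio $g_0$ for the controls. With $\tau^*=\E_1(h_1^*Y)-\E_0(h_0^*Y)$, we obtain
\begin{equation}\label{eq:gap}
\tau^*-\{\E_1(g_1Y)-\E_0(g_0Y)\}\ge\sum_{z=0,1}\frac{\Sigma_z-\E_z(g_z^2)+\E_z(g_z-h_z^*)^2}{2\lambda_z}.
\end{equation}
Hence $\bar\tau=\tau^*$. If $\lambda_1=\lambda_0$, this also holds for the total budget.

By Theorem~\ref{thm:dual}, some $Q$ attains $\tau^+$. Apply \eqref{eq:gap} with $g_1=e/\pi$ and $g_0=(1-e)/(1-\pi)$. If $\tau^+=\bar\tau$, then $g_z=h_z^*$ almost surely given $Z=z$. Because $0<\pi<1$, it follows that almost surely
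\[
eR=\lambda_1\{Y(1)-\xi_1\}_+,\qquad(1-e)/R=\lambda_0\{\xi_0-Y(0)\}_+ .
\]
Both left sides are positive. Thus $Y(1)>\xi_1$, and $Y(0)$ is the stated function of $Y(1)$. The requirement that $r\alpha_x$ have $y_0$-marginal $\mu_{0,x}$ is the stated condition. Conversely, under that condition the last display defines a plan whose ratios are $h_1^*$ and $h_0^*$, and this plan attains $\bar\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(ii)]
Let $h_1,h_0$ be feasible for $\bar\tau(\Sigma)$, let $\delta=\delta_b$, and let $\kappa_1=\kappa_0=\kappa$. The functions
\[
L_1=1+\delta(h_1-1)/(1-e),\qquad L_0=1+\delta(h_0-1)/e
\]
have conditional mean one and are at least $1-\delta$. Fix $x$ and an optimal splitting. Let $\nu_1$ be the image of $\mu_{1,x}$ under $y\mapsto\bar rL_1(y)$. Let $\nu_0$ be the image of $(L_0/\bar r)\mu_{0,x}$ under $y\mapsto\bar r/L_0(y)$. Both measures have mass $e$ and barycentre $\bar r$. Inserting these values of $r$ in \eqref{eq:FG} gives
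\[
v(x)\ge(1-e)\E(L_1Y\mid x,Z=1)-e\E(L_0Y\mid x,Z=0)-\int k_1\,d\nu_1-\int k_0\,d\nu_0 .
\]
By Jensen's inequality, $\int k_0\,d\nu_1+\int k_1\,d\nu_0\ge ec(\bar r)=2\kappa$. Consequently,
\[
\int k_1\,d\nu_1+\int k_0\,d\nu_0\le2\kappa+\sum_{z=0,1}\Big(\int c\,d\nu_z-2\kappa\Big).
\]
We use the identity
\begin{equation}\label{eq:breg}
c(s)-c(r)-c'(r)(s-r)=(s-r)^2\{A+B/(sr^2)\}
\end{equation}
at $r=\bar r$. It gives
\begin{align*}
\int c\,d\nu_1-2\kappa&=\kappa\E\big[(L_1-1)^2\{(1-e)^2+e^2/L_1\}\mid x,Z=1\big],\\
\int c\,d\nu_0-2\kappa&=\kappa\E\big[(L_0-1)^2\{e^2+(1-e)^2/L_0\}\mid x,Z=0\big].
\end{align*}
By the definition of $\delta_b$, these are at most $\kappa\Var(h_z\mid x,Z=z)$ for $z=1$ and $z=0$. Averaging over $X$ in \eqref{eq:dual} yields
\[
V(\kappa,\kappa)\ge\tau_0+\delta\{\E_1(h_1Y)-\E_0(h_0Y)-\tau_0\}-\kappa\Sigma .
\]
The lower bound now follows from \eqref{eq:lagr}.

For optimality, take no covariates and $e=1-b$. Let $Y=0$ for controls and $P(Y=0\mid Z=1)=p=1-P(Y=1\mid Z=1)$, and put $\Sigma=2+b^2p/(1-p)$. The ratios with $h_1=e$ on $\{Y=0\}$ and $h_0=1$ are feasible and optimal, so $\bar\tau(\Sigma)-\tau_0=bp$.

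For a compatible $Q$, write $Q\{Y(1)=0\mid Z=0\}=(1-\delta)p$, where now $\delta<1$ is arbitrary. Then $\tau(Q)-\tau_0=b\delta p$. On the event $\{Y(1)=0\}$, the mean of $e/\pi$ among the treated is $1-b\delta$, and the mean of $(1-e)/(1-\pi)$ among the controls is $1+(1-b)\delta/(1-\delta)$. By Jensen's inequality,
\[
\Sigma_1(Q)+\Sigma_0(Q)-2\ge b^2\delta^2p+(1-b)^2\delta^2p/(1-\delta).
\]
The budget thus forces $\delta^2[1+(1-b)^2/\{b^2(1-\delta)\}]\le1/(1-p)$. Hence $\delta\le\delta_b+o(1)$ as $p\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:eif}}\label{app:eif}

\subsection{A second-order expansion}

We first work at a fixed covariate value. Let $\theta=(A,B,\mu_1,\mu_0)$, where $\mu_1$ and $\mu_0$ are now finite measures on $[0,1]$, and let $v(\theta)$ be the maximum of $J$. By scaling, Theorems~\ref{thm:dual} and~\ref{thm:path} apply to any positive $A,B$ and any positive masses. We restrict $A$, $B$ and the two masses to a compact subset of $(0,\infty)$. All constants below depend only on that subset.

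Let $\alpha$ be an optimal plan, lying on a path $(u,w)$, and let $\bar r$ be the mass of $\mu_0$ divided by that of $\mu_1$. The interval $I=\{r:u(r),w(r)\in[0,1]\}$ carries $\alpha$, so it contains the barycentre $\bar r$. For $r\in I$, integrating \eqref{eq:path}, and $r$ times \eqref{eq:path}, gives
\begin{equation}\label{eq:range}
2A(r-\bar r)\le1+1/\bar r,\qquad2B(1/r-1/\bar r)\le1+\bar r .
\end{equation}
Thus $I$ is compact. The integrals of $c''(r)$ and $rc''(r)$ diverge at both zero and infinity. By moving one coordinate at a time, we can therefore modify the path outside $I$ so that it passes through $(0,0)$ at some $r_-$ and through $(1,1)$ at some $r_+$. The bounds \eqref{eq:range} apply to $r_\pm$ as well. By \eqref{eq:onpath}, the potentials are then bounded by a constant on $[0,1]$. Together with \eqref{eq:weak}, this shows that $v$ is Lipschitz in $(\mu_1,\mu_0)$ for the total variation distance.

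\begin{lemma}\label{lem:exp}
Let $s_1=\int(1+r)^2d\alpha$ and $s_0=\int(1+r)^2r^{-1}d\alpha$. For another parameter $\tilde\theta=(\tilde A,\tilde B,\tilde\mu_1,\tilde\mu_0)$, put
\[
\mathcal L=\int F\,d\tilde\mu_1+\int G\,d\tilde\mu_0-(\tilde A-A)s_1-(\tilde B-B)s_0,
\]
and let $\Delta=|\tilde A-A|+|\tilde B-B|$ and $H^2=\sum_zH^2(\mu_z,\tilde\mu_z)$. Then
\[
-C(\Delta^2+H^2)\le v(\tilde\theta)-\mathcal L\le C(\Delta^2+\Delta H).
\]
\end{lemma}

\begin{proof}
Let $\tilde c$, $\tilde a$ and $\tilde J$ correspond to $(\tilde A,\tilde B)$.

\emph{Lower bound.} Let $\omega_z$ be the density with respect to $\mu_z$ of the absolutely continuous part of $\tilde\mu_z$, clipped to $[1/2,2]$. For $t\ge0$, we have $(t-2)_++(1/2-t)_+\le2(t^{1/2}-1)^2$, and the singular part of $\tilde\mu_z$ has mass at most $H^2$. Hence $\omega_z\mu_z$ is within $CH^2$ of $\tilde\mu_z$ in total variation. Also $\int(\omega_z-1)^2d\mu_z\le CH^2$. By the Lipschitz property, we may replace $\tilde\mu_z$ by $\omega_z\mu_z$ in both $v(\tilde\theta)$ and $\mathcal L$, at a cost of $O(H^2)$.

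Let $\alpha^\omega$ be the image of $\omega_1(y_1)\alpha$ under $r\mapsto r\omega_0(y_0)/\omega_1(y_1)$. It is a plan for $(\omega_1\mu_1,\omega_0\mu_0)$. Using \eqref{eq:breg} and then \eqref{eq:onpath}, we find
\begin{align*}
J(\alpha^\omega)&=\int\{\omega_0ry_1-\omega_1y_0-\omega_1c(r\omega_0/\omega_1)\}\,d\alpha\\
&=\int\omega_1F\,d\mu_1+\int\omega_0G\,d\mu_0-\int(\omega_0-\omega_1)^2\Big(\frac{Ar^2}{\omega_1}+\frac{B}{r\omega_0}\Big)d\alpha .
\end{align*}
The last integral is $O(H^2)$ by \eqref{eq:range}. The moments $s_z$ of $\alpha^\omega$ differ from those of $\alpha$ by $O(H)$. Therefore $v(\tilde\theta)\ge\tilde J(\alpha^\omega)=\mathcal L+O(H^2+\Delta H)$.

\emph{Upper bound.} We keep the curve traced by $(u,w)$ and change its parametrization. By \eqref{eq:path}, $u$ and $w$ are Lipschitz on $[r_-,r_+]$. On this interval, solve
\[
\rho'(r)=\frac{u'(r)+w'(r)/\rho(r)}{\tilde c''\{\rho(r)\}},\qquad\rho(r_-)=r_- .
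\]
For $\rho\ge r_-$, the right side is positive, bounded and uniformly Lipschitz in $\rho$. At $\rho=r$ it equals $c''(r)/\tilde c''(r)=1+O(\Delta)$. Thus the solution exists and is strictly increasing, and Gronwall's inequality gives $|\rho(r)-r|\le C\Delta$.

The pair $(u\circ\rho^{-1},w\circ\rho^{-1})$ satisfies \eqref{eq:path} for $\tilde c$ and extends to a path. Its potentials satisfy
\[
\tilde F\{u(r)\}=\tilde a\{\rho(r)\}-w(r),\qquad\tilde G\{w(r)\}=u(r)-\tilde c'\{\rho(r)\},
\]
so they are uniformly within $C\Delta$ of $F$ and $G$ on $[0,1]$. On the support of $\alpha$,
\[
\tilde F(y_1)+r\tilde G(y_0)-\{ry_1-y_0-\tilde c(r)\}=\tilde c(r)-\tilde c(\rho)-\tilde c'(\rho)(r-\rho)=O(\Delta^2).
\]
Integrating with respect to $\alpha$ gives
\[
\int\tilde F\,d\mu_1+\int\tilde G\,d\mu_0=\int F\,d\mu_1+\int G\,d\mu_0-(\tilde A-A)s_1-(\tilde B-B)s_0+O(\Delta^2).
\]
The total variation distance between $\mu_z$ and $\tilde\mu_z$ is $O(H)$. Replacing $\mu_z$ by $\tilde\mu_z$ on both sides therefore adds an error of $O(\Delta H)$. Finally, $v(\tilde\theta)\le\int\tilde F\,d\tilde\mu_1+\int\tilde G\,d\tilde\mu_0$ by \eqref{eq:weak}.
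\end{proof}

\subsection{Bias and influence function}

\begin{proof}[Proof of Theorem~\ref{thm:eif}]
For a law $p$ of $(Z,Y)$ with propensity score $e\in[b/2,1-b/2]$, let $\psi(\kappa,p)=\int(2z-1)y\,dp+v(\theta)$, where $A=\kappa e$ and $B=\kappa(1-e)$. Then $V(\kappa)=\E\{\psi(\kappa,p_X)\}$. Write $\phi_{\kappa,p}$ for \eqref{eq:phi} computed from $p$. For the true conditional laws, \eqref{eq:onpath} and a disintegration of an optimal plan provide a measurable version of $\phi_\kappa$.

Apply Lemma~\ref{lem:exp} with $\theta$ given by $\hat p_x$ and $\tilde\theta$ given by $p_x$, at the same $\kappa$. Here $\tilde A-A=B-\tilde B=\kappa(e-\hat e)$, so $\Delta=2\kappa|\hat e-e|\le CH$. Moreover,
\[
\int\phi_{\kappa,\hat p_x}\,dp_x-\psi(\kappa,p_x)=\mathcal L-v(\tilde\theta).
\]
Integrating over $x$ and applying the Cauchy--Schwarz inequality gives the bias bounds.

If $\kappa$ also varies, Lemma~\ref{lem:exp} gives
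\begin{equation}\label{eq:joint}
\Big|\psi(\tilde\kappa,\tilde p)-\int\phi_{\kappa,p}\,d\tilde p+(\tilde\kappa-\kappa)\{es_1+(1-e)s_0\}\Big|\le C\{(\tilde\kappa-\kappa)^2+H^2(p,\tilde p)\}.
\end{equation}
Consider a submodel $P_t=(1+tg)P$, with $g$ bounded and of mean zero. Its conditional laws are uniformly within $O(t)$ of those of $P$ in Hellinger distance. Integrating \eqref{eq:joint} over the covariate law of $P_t$ gives
\begin{equation}\label{eq:pathwise}
V_{P_t}(\kappa)=V(\kappa)+t\E(\phi_\kappa g)+O(t^2),
\end{equation}
uniformly on $K$. Such scores are dense in the nonparametric tangent space, so $\phi_\kappa-V(\kappa)$ is the efficient influence function.

It remains to prove the $L^2$ bound. Let $p,p'$ have propensity scores in $[b,1-b]$. Put $g=\phi_{\kappa,p}-\phi_{\kappa',p'}$, which is bounded, and $\eta^2=(\kappa-\kappa')^2+H^2(p,p')$. For a small constant $t>0$, let $p_t=\{1+t(g-\int g\,dp)\}p$. Then $H^2(p,p_t)\le t^2\Var_p(g)$. Expand $\psi(\kappa,p_t)-\psi(\kappa,p)$ by \eqref{eq:joint}, once around $(\kappa,p)$ and once around $(\kappa',p')$. Subtracting the two expansions gives
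\[
t\Var_p(g)=\int g\,d(p_t-p)\le C\{\eta^2+t^2\Var_p(g)\}.
\]
Choosing $t\le1/(2C)$ shows that $\Var_p(g)=O(\eta^2)$. Also $\int g\,dp=\psi(\kappa,p)-\int\phi_{\kappa',p'}\,dp=O(\eta)$ by \eqref{eq:joint}. Thus $\int g^2dp=O(\eta^2)$. Take $p=p_x$ and $p'=\hat p_x$, and integrate over $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}

\begin{proof}
Condition on the training data for one fold. By Theorem~\ref{thm:eif}, the bounded functions $\hat\phi_\kappa-\phi_\kappa$ have means $O(\varepsilon^2)$ and $L^2$ norms $O(\varepsilon)$. Bernstein's inequality and a union bound over the grid show that their sample means in that fold are uniformly
\[
O_P\{\varepsilon^2+\varepsilon(n^{-1}\log n)^{1/2}+n^{-1}\log n\}=o_P(n^{-1/2}).
\]
By \eqref{eq:joint}, linear interpolation of $V$ has error of the order of the squared mesh, which is $o(n^{-1/2})$. Thus $n^{1/2}(\hat V-V)=\mathbb G_n+o_P(1)$ uniformly on $K$, where $\mathbb G_n$ linearly interpolates the empirical process of $\phi_\kappa$ on the grid.

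Theorem~\ref{thm:eif} with $\hat p=p$ shows that $\kappa\mapsto\phi_\kappa$ is Lipschitz in $L^2(P)$. Hence the finite-dimensional distributions of $\mathbb G_n$ converge to those of $\mathbb G$, and
\[
\E\{\mathbb G_n(\kappa)-\mathbb G_n(\kappa')\}^2\le C(\kappa-\kappa')^2 .
\]
This moment bound implies tightness in $C(K)$ \citep[Theorem~12.3]{Bil}.

The map $f\mapsto\min_Kf$ on $C(K)$ is Hadamard directionally differentiable, and its derivative in the direction $g$ is the minimum of $g$ over the minimizers of $f$ \citep{Sha}. The delta method gives the limit of $\hat\tau^+(\Sigma)$.

Suppose that $K^*=\{\kappa^*\}$ with $\kappa^*$ interior. The estimator is then asymptotically linear with influence function $\phi_{\kappa^*}-V(\kappa^*)$. By \eqref{eq:pathwise} and convexity in $\kappa$, the infimum defining $\tau^+(\Sigma)$ under $P_t$ is attained in $K$ for small $t$. The same derivative formula shows that $\tau^+(\Sigma)$ has pathwise derivative $\E(\phi_{\kappa^*}g)$. The estimator is therefore efficient.

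Finally, suppose that $K^*$ contains two points $\kappa\ne\tilde\kappa$. Let $Q$ attain $\tau^+(\Sigma)$. Then
\[
V(\kappa)=\tau(Q)-\kappa\Sigma\le\tau(Q)-\kappa\{\Sigma_1(Q)+\Sigma_0(Q)\},
\]
so $Q$ attains $V(\kappa)$, and likewise $V(\tilde\kappa)$. Fix a typical $x$ at which the support of $\mu_{1,x}$ is a nondegenerate interval. Let $F$ and $\tilde F$ be the treated potentials for the two multipliers. For $\alpha_x$-almost every point, $r$ is a subgradient of both at $y_1$. Two finite convex functions that share a subgradient on a dense subset of an interval differ by a constant there. On the other hand, \eqref{eq:onpath} gives $F(y_1)-\tilde F(y_1)=(1-\tilde\kappa/\kappa)a(r)$. Since $a$ is strictly increasing, $r$ is constant under $\alpha_x$, and so is $y_1=u(r)$. This contradicts the assumption on the support.
\end{proof}

\end{document}
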